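\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,bbm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bell}{\mathsf{B}}
\newcommand{\bd}{\mathbin{\scriptstyle\boxdot}}
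\newcommand{\pmin}{\underline{0}}
\newcommand{\pmax}{\underline{1}}
\newcommand{\sm}{\setminus}
\newcommand{\exend}{\hfill$\Diamond$}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Optimal embedding conditions for recombination]
{Explicit and optimal conditions for the\\[2mm]
Markov embedding of recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baake, Baake and Sumner reduced the embedding problem for the Markov matrices of recombination with $n$ sites to a sign condition on the principal logarithm, and asked for explicit criteria. We give such a criterion for every $n$, with no restriction on the multiplicities in the spectrum. It consists of $\bell_n-2^{n-1}$ inequalities in closed form, where $\bell_n$ is the Bell number, and the generator is always unique. The number of inequalities is optimal, even among adaptive tests with arbitrary real analytic functions. For $n\geqslant 4$, none of them is algebraic. We also determine the possible supports of embeddable recombination distributions and, for each support, the exact number of conditions needed.
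\end{abstract}

\maketitle

\section{Introduction}

Under recombination, the sites of a genetic sequence are inherited from different parents. If one follows the ancestry of a single sequence in an infinite population, the set of sites falls into more and more parts. This gives a Markov chain on the lattice of set partitions, through which the non-linear recombination equation can be solved \cite{BBSal,fast}. The chain is specified by recombination probabilities when generations are discrete, and by recombination rates when time is continuous. Whether given probabilities come from rates is a case of the embedding problem of Elfving and Kingman \cite{Elfving,King}.

The passage from rates to probabilities is well understood, and can be written as a sum over trees \cite{LM}. The opposite direction was solved in \cite{mccp} for the related process of multiple coupon collection, where all generators commute. For recombination, it was taken up by E.~Baake, M.~Baake and Sumner \cite{BBS}. They show that a non-singular recombination matrix is embeddable precisely when its principal logarithm is a Markov generator, and they work out the conditions for up to four sites. For more sites and simple spectrum, their main result \cite[Thm.~6.7]{BBS} provides $\bell_n-1$ inequalities with recursively defined coefficients. It is left open there which of them hold automatically, and the derivation of explicit non-negativity criteria is posed as a challenge.

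Our aim is to settle both questions, and to show that the answer cannot be shortened. We obtain a criterion in closed form that is valid for all non-singular recombination matrices, whatever their Jordan structure. It has one inequality for each partition with at least three parts, hence
\[
   \bell_n - 2^{n-1} \, = \, 0,\ 1,\ 7,\ 36,\ 171,\ \ldots
   \qquad \text{for } n=2,3,4,5,6,\ldots
\]
inequalities in all. No procedure that tests the signs of real analytic functions can decide embeddability with fewer tests. For $n\geqslant 4$, each inequality contributes a transcendental piece to the boundary of the embeddable set, so the polynomial criterion for three sites has no analogue. Finally, there is never more than one generator. These statements are collected in Theorem~\ref{thm:main}.
\smallskip

We proceed as follows. Section~\ref{sec:prelim} fixes the setting and deals with uniqueness. In Section~\ref{sec:rates}, we compute the rates from cumulants, and give a second form of the conditions that is free of alternating signs. The formulas are spelled out for up to five sites in Section~\ref{sec:small}. Section~\ref{sec:support} treats models in which only some partitions occur. For each possible support, we find the automatic conditions and the least number of tests, and we decide whether a polynomial criterion exists. Section~\ref{sec:general} contains the transcendence result, the extension to singular matrices, and the main theorem.

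\section{Setting and preparatory results}\label{sec:prelim}

We largely keep the notation of \cite{BBS}, and begin with some matrix analysis.

\subsection{Triangular matrices}

A Markov matrix $M$ is \emph{embeddable} if $M=\ee^R$ for a \emph{Markov generator} $R$, that is, a matrix with zero row sums and non-negative off-diagonal entries. Such an $M$ is non-singular. We use the following standard facts; see \cite[Chs.~1 and 11]{Higham}.

\begin{fact}\label{fact:log}
A real matrix $T$ with positive spectrum has exactly one logarithm with real spectrum, its principal logarithm $\log(T)$. The latter is a polynomial in $T$, depends analytically on $T$, and equals $\int_0^\infty \bigl( (1+s)^{-1}\one - (s\one+T)^{-1}\bigr) \dd s$. \qed
\end{fact}

We write $T^t=\ee^{t\log(T)}$. For $m\geqslant 1$ and positive $x_0,\ldots,x_m$, set
\[
   J(x_0,\ldots,x_m) \, \defeq \int_0^\infty \frac{\mathrm{d}s}{(s+x_0)\cdots(s+x_m)} \, > \, 0 .
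\]
This is $(-1)^{m-1}$ times the divided difference of the logarithm at these points, and so an elementary function. For instance, $J(x,y)=\frac{\log (x)-\log (y)}{x-y}$ for $x\ne y$, and $J(x,x)=\frac1x$. When $T$ is upper triangular, expanding the resolvent around its diagonal gives the classic formula
\begin{equation}\label{eq:tri}
   \log(T)_{ij} \, = \sum_{i=i_0<\cdots<i_m=j} (-1)^{m-1}
   J(T_{i_0i_0},\ldots,T_{i_mi_m}) \prod_{a=1}^m T_{i_{a-1}i_a}
   \qquad (i<j).
\end{equation}

\begin{lemma}\label{lem:unique}
If $M$ is upper triangular and $M=\ee^R$ for a Markov generator $R$, then $M$ has positive spectrum and $R=\log(M)$.
\end{lemma}

\begin{proof}
Choose $c$ such that $R+c\one$ has non-negative entries. Then $M=\ee^{-c}\ee^{R+c\one}\geqslant \ee^{-c}(R+c\one)$ holds entrywise. So $R$ is upper triangular and has real spectrum, and Fact~\ref{fact:log} applies.
\end{proof}

\begin{remark}
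In \cite[Prop.~4.2 and Thm.~6.7]{BBS}, the embedding is said to be non-unique when a Jordan block is repeated. There are indeed further real logarithms in that case, but none of them is a Markov generator, by Lemma~\ref{lem:unique}. \exend
\end{remark}

\subsection{Partitions and recombination matrices}

Let $S=\{1,\ldots,n\}$ with $n\geqslant 2$. For $\varnothing\ne U\subseteq S$, let $\cP(U)$ be the lattice of partitions of $U$, where $\cA\preccurlyeq\cB$ means that $\cA$ refines $\cB$. The lattice $\cP(S)$ has $\bell_n$ elements, with minimum $\pmin$ and maximum $\pmax=\{S\}$. We write $|\cA|$ for the number of parts, $\cA|_U$ for the restriction to $U$, $\cA\wedge\cB$ for the meet, $\cA\sm A$ for $\cA$ without its part $A$, and $\sqcup$ for the union of partitions of disjoint sets. We say that $\cA$ \emph{splits} $U$ if $\cA|_U\ne\{U\}$. The M\"obius function is \cite{Aigner}
\begin{equation}\label{eq:moebius}
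   \mu(\cA,\cB) \, = \, (-1)^{|\cA|-|\cB|}\prod_{B\in\cB}\bigl(\card(\cA|_B)-1\bigr)!
   \qquad (\cA\preccurlyeq\cB).
\end{equation}

Vectors are row vectors indexed by $\cP(S)$, with unit vectors $e_{\cA}$, and coarser partitions are listed first. Let $V_0$ and $V_1$ be the sets of vectors with sum $0$ and $1$, respectively. The \emph{marginal} of a vector $x$ on $U$ is given by $x^U(\cD)=\sum_{\cC :\, \cC|_U=\cD}x(\cC)$. For $r\in V_1$, the \emph{recombination matrix} $M(r)$ has the entries
\begin{equation}\label{eq:M}
   M(r)_{\cA\cB} \, = \prod_{A\in\cA} r^A(\cB|_A) \qquad \text{for } \cB\preccurlyeq\cA ,
\end{equation}
and $0$ otherwise. The derivative of $r\mapsto M(r)$ at $e_{\pmax}$ in the direction $\rho\in V_0$ is the matrix $Q(\rho)$ with
\begin{equation}\label{eq:Q}
   e_{\cA}\, Q(\rho) \, = \sum_{A\in\cA}\,\sum_{\cB\ne\pmax}\rho(\cB)
   \bigl( e_{(\cA\sm A)\sqcup \cB|_A} - e_{\cA}\bigr).
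\end{equation}
These are the RMS and RRS matrices of \cite{BBS}. They are upper triangular, with first rows $r$ and $\rho$. The matrix $M(r)$ is Markov if and only if $r$ is a probability vector. Likewise, $Q(\rho)$ is a Markov generator if and only if $\rho(\cB)\geqslant 0$ for all $\cB\ne\pmax$, and we then call $\rho$ a \emph{rate vector}. Put
\[
   \phi_U \defeq r^U(\{U\}), \qquad
   \lambda_{\cF} \defeq \prod_{F\in\cF}\phi_F \quad \text{for } \cF\in\cP(U), \qquad
   \psi_U \defeq \sum_{\cB \text{ splits } U}\rho(\cB).
\]
The diagonal entries of $M(r)$ and $Q(\rho)$ at $\cA$ are $\lambda_{\cA}$ and $-\sum_{A\in\cA}\psi_A$. Let $V_+$ be the open subset of $V_1$ where all $\phi_U$ are positive. A probability vector lies in $V_+$ if and only if $r(\pmax)>0$, which means that $M(r)$ is non-singular. We call $r$ non-singular or embeddable when $M(r)$ is.

\begin{fact}[{\cite[Lemma~3.2, Prop.~3.3 and Sec.~3.2]{BBS}}]\label{fact:monoid}
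For $r,w\in V_1$, let $r\bd w\defeq rM(w)$. Then $M(r)M(w)=M(r\bd w)$, and $(r\bd w)^U=r^U\bd w^U$ for all $\varnothing\ne U\subseteq S$. \qed
\end{fact}

Define $\Exp(\rho)=e_{\pmax}\,\ee^{Q(\rho)}$ on $V_0$ and $\Log(r)=e_{\pmax}\log(M(r))$ on $V_+$, and write $r_t=e_{\pmax}M(r)^t$. The next lemma is essentially contained in \cite[Thm.~3.12 and Rem.~6.5]{BBS}. We include a short proof that does not pass through simple spectra.

\begin{lemma}\label{lem:exp}
The maps $\Exp$ and $\Log$ are mutually inverse analytic bijections between $V_0$ and $V_+$. If $r=\Exp(\rho)$, one has $M(r)=\ee^{Q(\rho)}$ and $\phi_U=\ee^{-\psi_U}$, as well as $M\bigl((r_t)^U\bigr)=M(r^U)^t$ for all $t\in\RR$, and $\Log(r^U)=\rho^U$.
\end{lemma}

\begin{proof}
Let $r\in V_+$. The entries of $M((r_t)^U)-M(r^U)^t$ are linear combinations of functions $t^j\ee^{\alpha t}$ with $\alpha\in\RR$. They vanish for all $t\in\NN$ by Fact~\ref{fact:monoid}, and hence identically, since a non-zero function of this kind has no large zeros. Differentiation at $t=0$ gives $\log(M(r^U))=Q(\rho^U)$ for $\rho=\Log(r)$. In particular, $\Exp(\rho)=r$ and $\ee^{Q(\rho)}=M(\Exp(\rho))$.

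The derivative of $\Log$ at $e_{\pmax}$ is the identity on $V_0$. So the last relation holds for all $\rho$ near $0$, and then on all of $V_0$ by analyticity. Its diagonal gives $\phi_U=\ee^{-\psi_U}$, whence $\Exp(\rho)\in V_+$. Since $Q(\rho)$ has real spectrum, Fact~\ref{fact:log} yields $\Log(\Exp(\rho))=\rho$.
\end{proof}

By Lemmas~\ref{lem:unique} and \ref{lem:exp}, a non-singular probability vector $r$ is embeddable if and only if $\Log(r)$ is a rate vector, as in \cite[Cor.~3.13]{BBS}. From now on, $r$ and $\rho$ are related by $\rho=\Log(r)$ whenever $r\in V_+$.

\section{The rates in explicit form}\label{sec:rates}

One could apply \eqref{eq:tri} to $M(r)$ directly, which leads to chains with up to $n-1$ steps. A change of basis halves this length, and produces quantities with a probabilistic meaning.

\subsection{Splitting rates and cumulants}

By a \emph{family}, we mean a partition $\cF$ of some non-empty subset of $S$. Its \emph{joint splitting rate} is
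\[
   \sigma(\cF) \, \defeq \sum_{\cB \text{ splits every } F\in\cF} \rho(\cB).
\]
Thus $\sigma(\{U\})=\psi_U$, and $\sigma(\cF)=0$ if $\cF$ contains a singleton. For $\cD\in\cP(U)$, set
\begin{equation}\label{eq:Psi}
   \Psi(\cD) \, \defeq \sum_{\substack{\cF\in\cP(U)\\ \cF\succcurlyeq\cD}} \sigma(\cF)\prod_{F\in\cF}\bigl(\card(\cD|_F)-1\bigr)! \, ,
   \qquad \text{and} \quad \Psi(\varnothing)\defeq 0 .
\end{equation}

\begin{lemma}\label{lem:invert}
For all $\rho\in V_0$ and $\cA\in\cP(S)$, one has
\begin{equation}\label{eq:invert}
   \rho(\cA) \, = \, (-1)^{|\cA|}\Bigl(\Psi(\cA)-\sum_{A\in\cA}\Psi(\cA\sm A)\Bigr).
\end{equation}
The $\sigma(\cF)$ for the singleton-free families $\cF$ form a system of linear coordinates on $V_0$.
\end{lemma}

\begin{proof}
Since $\rho$ has sum $0$, inclusion-exclusion gives, for any family $\cC$,
\begin{equation}\label{eq:incl}
   \sum_{\cB \text{ splits no } C\in\cC}\rho(\cB) \, = \sum_{\varnothing\ne\cF\subseteq\cC}(-1)^{|\cF|}\sigma(\cF).
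\end{equation}
For $\cC\in\cP(S)$, the left-hand side is $\sum_{\cB\succcurlyeq\cC}\rho(\cB)$. By M\"obius inversion,
\[
   \rho(\cA) \, = \sum_{\cC\succcurlyeq\cA}\mu(\cA,\cC)\sum_{\varnothing\ne\cF\subseteq\cC}(-1)^{|\cF|}\sigma(\cF).
\]
Fix $\cF\in\cP(U)$, where $U$ is a union of parts of $\cA$, and write $\cC=\cF\sqcup\cC'$. Then $\mu(\cA,\cC)=\mu(\cA|_U,\cF)\,\mu(\cA|_{S\sm U},\cC')$. The sum of the second factor over $\cC'$ is $1$ if $S\sm U$ is empty or a single part of $\cA$, and $0$ otherwise. Inserting \eqref{eq:moebius} gives \eqref{eq:invert}.

Adding singletons matches the singleton-free families with the partitions different from $\pmin$. So there are $\bell_n-1=\dim(V_0)$ of them, and their rates determine $\rho$ by \eqref{eq:invert}.
\end{proof}

It remains to express the $\sigma(\cF)$ in terms of $r$. Let $I_F$ be the indicator of the event that $F$ is not split. For $\cF\in\cP(U)$, the joint moment and the joint cumulant of $(I_F)_{F\in\cF}$ under $r$ are
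\[
   m(\cF) = \sum_{\cG\succcurlyeq\cF} r^U(\cG) \quad\text{and}\quad
   \kappa(\cF) = \sum_{\cG\succcurlyeq\cF}(-1)^{|\cG|-1}(|\cG|-1)!\prod_{G\in\cG}m(\cF|_G),
\]
with sums over $\cP(U)$. These are polynomials in $r\in V_1$, and M\"obius inversion gives the usual relation
\begin{equation}\label{eq:mom}
   m(\cF) \, = \sum_{\cG\succcurlyeq\cF}\,\prod_{G\in\cG}\kappa(\cF|_G).
\end{equation}
Cumulants and M\"obius transforms are familiar tools for recombination, where they are applied to type distributions \cite{Dawson,BB03,EPB}. Here, we apply them to $r$ itself.

\begin{prop}\label{prop:sigma}
Let $r\in V_+$. Then $\sigma(\{U\})=-\log(\phi_U)$ and, for $\cF\in\cP(U)$ with $|\cF|\geqslant 2$,
\begin{equation}\label{eq:sigma}
   \sigma(\cF) \, = \sum_{\{U\}=\cF_0\succ\cdots\succ\cF_k=\cF} (-1)^{|\cF|-1-k}\,
   J(\lambda_{\cF_0},\ldots,\lambda_{\cF_k})\prod_{j=1}^{k}\,\prod_{F\in\cF_{j-1}}\kappa(\cF_j|_F).
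\end{equation}
\end{prop}

\begin{proof}
Define matrices $Z$ and $K$, indexed by $\cP(U)$, by $Z_{\cG\cF}=1$ and $K_{\cG\cF}=\prod_{G\in\cG}\kappa(\cF|_G)$ for $\cF\preccurlyeq\cG$, all other entries being $0$. For $\cF\preccurlyeq\cG$, Eqs.~\eqref{eq:M} and \eqref{eq:mom} give
\[
   \bigl(M(r^U)Z\bigr)_{\cG\cF} \, = \prod_{G\in\cG}m(\cF|_G)
   \, = \sum_{\cH:\,\cF\preccurlyeq\cH\preccurlyeq\cG}\,\prod_{H\in\cH}\kappa(\cF|_H) \, = \, (ZK)_{\cG\cF},
\]
and therefore
\begin{equation}\label{eq:conj}
   K \, = \, Z^{-1}M(r^U)\,Z .
\end{equation}
Let $m_t$ and $\kappa_t$ belong to $r_t$, and let a dot denote the derivative at $t=0$. By \eqref{eq:conj} and Lemma~\ref{lem:exp}, $\kappa_t(\cF)$ is the entry of $K^t$ in position $(\{U\},\cF)$. So $\dot\kappa(\cF)$ is the corresponding entry of $\log(K)$.

Now, $\kappa_0(\cF)$ is $1$ if $|\cF|=1$, and $0$ otherwise. Differentiating \eqref{eq:mom} thus gives $\dot m(\cC)=\sum_{\varnothing\ne\cF\subseteq\cC}\dot\kappa(\cF)$ for every family $\cC$. As $\dot m(\cC)$ is the left-hand side of \eqref{eq:incl}, induction on the number of parts yields
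\begin{equation}\label{eq:kappadot}
   \dot\kappa(\cF) \, = \, (-1)^{|\cF|}\sigma(\cF).
\end{equation}
The claim follows from \eqref{eq:tri}, applied to the triangular matrix $K$ with diagonal entries $\lambda_{\cG}$.
\end{proof}

Eqs.~\eqref{eq:invert} and \eqref{eq:sigma} give $\Log$ in closed form on all of $V_+$. Only singleton-free families are needed, so the chains in \eqref{eq:sigma} have at most $\lfloor n/2\rfloor-1$ steps.

\subsection{Conditions without alternating signs}

To see what the sign of $\rho(\cA)$ means, we decompose the process at its first jump. Let $r$ be a non-singular probability vector. For $\cB\ne\pmax$, put $\nu_{\cB}=\int_0^1\phi_S^{1-t}\,e_{\cB}M(r)^t\dd t$. By Lemma~\ref{lem:exp},
\[
   \nu_{\cB}(\cA) \, = \int_0^1\phi_S^{1-t}\prod_{B\in\cB}(r^B)_t(\cA|_B)\dd t
   \qquad \text{for } \cA\preccurlyeq\cB ,
\]
while $\nu_{\cB}(\cA)=0$ otherwise. So $\nu_{\cB}$ depends only on $\phi_S$ and on the marginals of $r$ on proper subsets of $S$. It is non-negative when these marginals are embeddable, which is necessary for the embeddability of $r$ because $\Log(r^U)=\rho^U$.

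We have $\frac{\mathrm{d}}{\mathrm{d}t}r_t=\rho M(r)^t$ and $\rho(\pmax)=\log(\phi_S)$. Integrating the derivative of $\phi_S^{1-t}r_t$ over $[0,1]$ therefore gives
\[
   r \, = \, \phi_S\, e_{\pmax}+\sum_{\cB\ne\pmax}\rho(\cB)\,\nu_{\cB}.
\]
This is a triangular linear system for the rates, with diagonal entries $\nu_{\cA}(\cA)=\int_0^1\phi_S^{1-t}\lambda_{\cA}^t\dd t=1/J(\phi_S,\lambda_{\cA})$. We have thus shown the following.

\begin{prop}\label{prop:theta}
For a non-singular probability vector $r$ and $\cA\ne\pmax$, one has
\begin{equation}\label{eq:theta}
   \rho(\cA) = J(\phi_S,\lambda_{\cA})\bigl(r(\cA)-\theta(\cA)\bigr),
   \quad\text{where}\quad
   \theta(\cA) \defeq \sum_{\cB:\,\cA\prec\cB\prec\pmax}\rho(\cB)\,\nu_{\cB}(\cA).
\end{equation}
If the proper marginals of $r$ are embeddable, and $r(\cB)\geqslant\theta(\cB)$ holds for all $\cA\prec\cB\prec\pmax$, every summand of $\theta(\cA)$ is non-negative. Among the probability vectors with prescribed $\phi_S>0$ and prescribed proper marginals, the embeddable ones form a convex polytope, possibly empty. \qed
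\end{prop}

If one checks the conditions from small to large sets of sites, and from coarse to fine partitions, each step thus compares $r(\cA)$ with a sum of non-negative terms. For embeddable $r$, the threshold $\theta(\cA)$ is the probability that the continuous-time chain started in $\pmax$ is in $\cA$ at time $1$ and has jumped at least twice.

\section{Recombination for three, four and five sites}\label{sec:small}

We write $1|23$ for $\{\{1\},\{2,3\}\}$, and so on. When $n\leqslant 5$, a singleton-free family has at most two parts. Apart from $\psi_U=-\log(\phi_U)$, we then only need the simplest case of \eqref{eq:sigma},
\begin{equation}\label{eq:two}
   \sigma_{U|V} \, \defeq \, \sigma(\{U,V\}) \, = \, J(\phi_{U\cup V},\phi_U\phi_V)\,\Cov(I_U,I_V).
\end{equation}
Partitions with two parts give no condition, as $\theta(\cA)=0$ for them. For $n=3$, Eq.~\eqref{eq:invert} leaves us with $\psi_{12}+\psi_{13}+\psi_{23}\geqslant 2\psi_S$, which is the criterion $\phi_S^2\geqslant\phi_{12}\phi_{13}\phi_{23}$ of \cite[Prop.~4.2]{BBS}. For $n=4$, there are six rates of the first and one of the second of the types
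\begin{align*}
   \rho(1|2|34) &= \psi_{12}+\psi_{134}+\psi_{234}-2\psi_S-\sigma_{12|34},\\
   \rho(1|2|3|4) &= 6\psi_S+\sigma_{12|34}+\sigma_{13|24}+\sigma_{14|23}
      -2(\psi_{123}+\psi_{124}+\psi_{134}+\psi_{234}).
\end{align*}
These give the seven conditions of \cite[Thm.~5.2]{BBS}, except that the second and the last group of terms in the formula for $\rho(1|2|3|4)$ printed there should have the opposite sign.

For $n=5$, embeddability is equivalent to the non-negativity of $10+15+10+1=36$ rates. They arise by permuting the sites in
\begin{align*}
   \rho(1|2|345) &= \psi_{12}+\psi_{1345}+\psi_{2345}-2\psi_S-\sigma_{12|345},\\
   \rho(1|23|45) &= \psi_{123}+\psi_{145}+\psi_{2345}+\sigma_{23|45}
       -2\psi_S-\sigma_{23|145}-\sigma_{45|123},\\
   \rho(1|2|3|45) &= 6\psi_S+2\sigma_{45|123}+\sigma_{12|345}+\sigma_{13|245}+\sigma_{23|145}\\
      &\quad -2(\psi_{123}+\psi_{1245}+\psi_{1345}+\psi_{2345})
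       -\sigma_{12|45}-\sigma_{13|45}-\sigma_{23|45},\\
   \rho(1|2|3|4|5) &= 6\sum\psi_{ijk\ell}+\sum\sigma_{ij|k\ell}-24\psi_S-2\sum\sigma_{ij|k\ell m},
\end{align*}
where the last three sums run over the $5$, $15$ and $10$ families of the indicated shapes.

\begin{remark}
For any $n$, Eq.~\eqref{eq:two} shows that an embeddable $r$ satisfies $\Cov(I_U,I_V)\geqslant 0$ for all disjoint $U$ and $V$. So, positive interference, where splitting one set of sites makes it less likely that a disjoint one is split, always excludes an embedding. \exend
\end{remark}

\section{Models with restricted support}\label{sec:support}

Many models admit only some of the partitions, for instance those into intervals. For $L\subseteq\cP(S)$, let $\RR^L$ be the space of vectors with support in $L$. The choice $L=\cP(S)$ is included throughout.

\subsection{Automatic conditions}

It is observed in \cite[Rem.~4.4]{BBS} that embeddability imposes a closure condition on the support. The precise condition is the following one.

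\begin{definition}
A set $L\subseteq\cP(S)$ is \emph{stable} if $\pmax\in L$ and if $(\cA\sm A)\sqcup\cB|_A\in L$ for all $\cA,\cB\in L$ and $A\in\cA$. The smallest stable set that contains $\varGamma\subseteq\cP(S)$ is denoted by $\langle\varGamma\rangle$, and $g(L)$ is the least cardinality of a set $\varGamma$ with $\langle\varGamma\rangle=L$. An element $\cA\ne\pmax$ of a stable set $L$ is \emph{irreducible} if $L\sm\{\cA\}$ is stable, and \emph{reducible} otherwise.
\end{definition}

An irreducible element belongs to every generating set. A partition $\cC\in L$ with two parts is always irreducible, since $\cC=(\cA\sm A)\sqcup\cB|_A$ with $\cA\ne\cC$ forces $\cA=\pmax$ and $\cB=\cC$. Consequently, if $L=\langle\varGamma\rangle$ for a set $\varGamma$ of two-part partitions, $\varGamma$ is the set of irreducible elements and $g(L)=\card(\varGamma)$. This applies to $\cP(S)$, because any partition can be obtained by splitting off its parts one at a time. Hence
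\begin{equation}\label{eq:g}
   g(\cP(S)) \, = \, 2^{n-1}-1 ,
\end{equation}
and the reducible elements of $\cP(S)$ are those with at least three parts.

\begin{lemma}\label{lem:support}
If $L$ is stable and $r=\Exp(\rho)$, one has $r\in\RR^L$ if and only if $\rho\in\RR^L$. When $\rho$ is a rate vector, $\supp(r)=\langle\supp(\rho)\rangle$. In particular, the supports of the embeddable vectors are precisely the stable sets.
\end{lemma}

\begin{proof}
If $\rho\in\RR^L$, the space $\RR^L$ is invariant under $Q(\rho)$ by \eqref{eq:Q}, so it contains $r$. If $r\in\RR^L$, it is invariant under $M(r)$, as one sees from \eqref{eq:M} by refining the parts of $\cA\in L$ one after another. It is then invariant under the polynomial $\log(M(r))$ in $M(r)$, and contains $\rho$.

For a rate vector $\rho$, the support of $r$ is the set $R$ of states that are accessible from $\pmax$ under $Q(\rho)$. We have $\supp(\rho)\subseteq R\subseteq\langle\supp(\rho)\rangle$, so it suffices to show that $R$ is stable. Let $\cA,\cB\in R$ and $A\in\cA$. Take a path $\pmax=\cB_0,\ldots,\cB_k=\cB$ in which each step replaces a part $B$ by $\cC|_B$, for some $\cC$ with $\rho(\cC)>0$. The partitions $(\cA\sm A)\sqcup\cB_j|_A$ lead from $\cA$ to $(\cA\sm A)\sqcup\cB|_A$. Each of their steps is either trivial or replaces the part $A\cap B$ by $\cC|_{A\cap B}$, which has positive rate.
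\end{proof}

\begin{prop}\label{prop:auto}
Let $L$ be stable and $\pmax\ne\cA\in L$. If $\cA$ is irreducible, $\rho(\cA)\geqslant 0$ holds for every non-singular probability vector $r\in\RR^L$. If $\cA$ is reducible, there is a probability vector with support $L$ such that $\rho(\cA)<0$, while $\rho(\cB)\geqslant 0$ for all $\cB\notin\{\pmax,\cA\}$.
\end{prop}

\begin{proof}
Let $\cA$ be irreducible. By Lemma~\ref{lem:support}, applied to $L$ and to $L\sm\{\cA\}$, we have $\rho(\cA)=0$ if and only if $r(\cA)=0$. So $\rho(\cA)$ has constant sign on the convex set of non-singular probability vectors in $\RR^L$ with $r(\cA)>0$. This set contains $\Exp(e_{\cA}-e_{\pmax})$, where $\rho(\cA)=1$.

If $\cA$ is reducible, we have $\langle L\sm\{\cA\}\rangle=L$. Define $\rho\in V_0\cap\RR^L$ by $\rho(\cA)=-\varepsilon$ and $\rho(\cB)=1$ for $\cB\in L\sm\{\pmax,\cA\}$. Then $\Exp(\rho)$ lies in $\RR^L$. It is strictly positive on $L$ for $\varepsilon=0$, and thus also for small $\varepsilon>0$.
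\end{proof}

\subsection{The least number of conditions}

Proposition~\ref{prop:auto} does not exclude a shorter criterion made from other functions. Some regularity has to be demanded of them, since the minimum of all rates would otherwise do. Let $\Delta_L$ be the open simplex of probability vectors with support $L$. An \emph{analytic decision tree} is a finite rooted tree whose inner nodes carry real analytic functions on $\Delta_L$. At such a node, an input $r$ follows one of three branches, according to the sign ($-$, $0$ or $+$) of the function at $r$, and each leaf carries the answer yes or no. The \emph{depth} is the largest number of tests on a path. Any Boolean combination of sign conditions on $k$ analytic functions gives a tree of depth at most $k$.

\begin{theorem}\label{thm:count}
Let $L$ be stable and $D=\card(L)-1-g(L)$. Every analytic decision tree that decides embeddability on $\Delta_L$ has depth at least $D$. Conversely, the embeddable vectors in $\Delta_L$ are defined by $D$ simultaneous analytic inequalities.
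\end{theorem}

The lower bound rests on a local version of Rabin's theorem on simultaneous positivity \cite{Rabin,MPR}, which we prove along the way. In the upper bound, the use of elementary symmetric functions follows Averkov and Henk \cite{AH}.

\begin{proof}
Put $g=g(L)$ and $N=\card(L)-1$, so that $D=N-g$. If $D=0$, no element is reducible, and all of $\Delta_L$ is embeddable by Proposition~\ref{prop:auto}. So let $D\geqslant 1$.

Choose a generating set $\varGamma$ of cardinality $g$. For $x\in\RR^D$, let $\rho_x\in V_0\cap\RR^L$ have the entries $1$ on $\varGamma$ and $x_1,\ldots,x_D$ on the remaining elements of $L\sm\{\pmax\}$. By Lemma~\ref{lem:support} and continuity, $\Exp(\rho_x)\in\Delta_L$ for all small $x$. This vector is embeddable if and only if all $x_i\geqslant 0$.

Given a tree, each of its functions becomes a convergent power series $\sum_a c_a x^a$ near $x=0$. Fix positive numbers $\omega_1,\ldots,\omega_D$ that are linearly independent over $\QQ$. For $\epsilon\in\{\pm1\}^D$, consider the points $x_\epsilon(s)=(\epsilon_1s^{\omega_1},\ldots,\epsilon_Ds^{\omega_D})$. For a non-zero series, there is a unique exponent $a$ with $c_a\ne0$ that minimises $\omega\cdot a$, and the value at $x_\epsilon(s)$ is $c_a\epsilon^a s^{\omega\cdot a}(1+o(1))$ as $s\searrow0$. Fix $s$ so small that this value has the sign of $c_a\epsilon^a$, for all $\epsilon$ and all non-zero series of the tree.

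Suppose that the path for $\epsilon=(1,\ldots,1)$ has fewer than $D$ tests. The equations $\epsilon^a=1$ for the corresponding exponents form a homogeneous linear system over the field with two elements, with fewer equations than unknowns. It has a solution $\epsilon\ne(1,\ldots,1)$. The two inputs follow the same path, but only the first one is embeddable. This proves the lower bound.

For the converse, let $s_1,\ldots,s_N$ be the elementary symmetric functions of the $N$ rates $\rho(\cA)$ with $\pmax\ne\cA\in L$. They are analytic on $\Delta_L$. All rates are non-negative if and only if all $s_j$ are, because $\prod_{\cA}(z+\rho(\cA))$ then has no positive root. On the set $E$ of embeddable vectors in $\Delta_L$, at least $g$ rates are positive by Lemma~\ref{lem:support}, so $s_1,\ldots,s_g>0$ there. Hence $Y=\{s_{g+1}\geqslant0,\ldots,s_N\geqslant0\}$ is the disjoint union of $E$ and $E'=Y\cap\{\min(s_1,\ldots,s_g)\leqslant0\}$, both of which are closed in $\Delta_L$.

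Let $C=\sum_{j\geqslant g+2}s_j\,s_1^{j-g-1}$, which is non-negative on $E$. Take a continuous function on $\Delta_L$ that equals $C+1$ on $E$ and $-1$ on $E'$. By Whitney's theorem \cite[Lemma~6]{Whitney}, a continuous function on an open subset of Euclidean space is a uniform limit of analytic ones. So there is an analytic $h$ with $h>C$ on $E$ and $h<0$ on $E'$. Set
\[
   f \, = \, s_{g+1}+h-\bigl(h^2+s_{g+1}^2+\cdots+s_N^2\bigr)^{1/2}.
\]
As $h$ has no zero on $Y$, the radicand is positive, and $f$ is analytic. We claim that $E$ is defined by the $D$ inequalities $f\geqslant0$ and $s_{g+2},\ldots,s_N\geqslant0$. Indeed, $f\geqslant0$ implies $s_{g+1}\geqslant0$ and $h\geqslant0$, so any solution lies in $Y\sm E'=E$. On $E$, we have $s_{j+1}\leqslant s_js_1$ for all $j$. This gives $\sum_{j\geqslant g+2}s_j^2\leqslant s_{g+1}C\leqslant 2s_{g+1}h$, and thus $f\geqslant0$.
\end{proof}

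When $L$ is generated by two-part partitions, $D$ is the number of reducible elements, and the explicit conditions from Section~\ref{sec:rates} attain the bound. For the interval partitions, which are generated by the $n-1$ single crossovers, one gets $D=2^{n-1}-n$.

\subsection{Polynomial criteria}

For three sites, the criterion is a polynomial inequality in the eigenvalues, and products of embeddable matrices are embeddable \cite[Sec.~4]{BBS}. We can now say exactly how far this extends.

\begin{theorem}\label{thm:dichotomy}
Let $L$ be stable, and let $E_L$ be the set of embeddable probability vectors in $\RR^L$. Then the following properties are equivalent.
\begin{enumerate}\itemsep=2pt
\item No element of $L$ splits two different parts of an element of $L$.
\item The set $E_L$ is semi-algebraic.
\item The set $E_L$ is closed under $\bd$.
\item The numbers $\phi_U$ determine whether a probability vector in $\RR^L$ is embeddable.
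\end{enumerate}
In this case, a non-singular probability vector in $\RR^L$ is embeddable if and only if one has $\prod_{\cB\in L,\,\cB\succcurlyeq\cA}\lambda_{\cB}^{\mu_L(\cA,\cB)}\geqslant1$ for all reducible $\cA$, where $\mu_L$ is the M\"obius function of $L$.
\end{theorem}

\begin{proof}
Under (1), we are in a commutative situation like that of \cite{mccp}. Eq.~\eqref{eq:Q} becomes $e_{\cA}Q(\rho)=\sum_{\cB\in L}\rho(\cB)\,e_{\cA\wedge\cB}$ for $\cA\in L$ and $\rho\in V_0\cap\RR^L$. These matrices commute on $\RR^L$, so $\Exp(\rho)\bd\Exp(\rho')=\Exp(\rho+\rho')$, which gives (3). Their diagonal entries are $\log(\lambda_{\cA})=\sum_{\cB\succcurlyeq\cA}\rho(\cB)$. M\"obius inversion in $L$ and Proposition~\ref{prop:auto} give the stated criterion, and with it (2) and (4).

Now, let $\cB\in L$ split two parts $A$ and $A'$ of $\cA\in L$. Put
\[
   \cA_1=(\cA\sm A)\sqcup\cB|_A, \qquad \cA_2=(\cA\sm A')\sqcup\cB|_{A'}, \qquad \cA_3=\cA_1\wedge\cA_2 .
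\]
Then $\{\pmax,\cA,\cA_1,\cA_2,\cA_3\}$ is a stable subset of $L$. On it, in this order, consider the probability vectors
\[
   r_{x,y}=\bigl(x^2,\ y,\ x-x^2-y,\ x-x^2-y,\ (1-x)^2+y\bigr),
   \qquad 0<x<1,\quad 0\leqslant y\leqslant x-x^2 .
\]
No $\phi_U$ depends on $y$, because $\cA$ and $\cA_3$ together have the same parts as $\cA_1$ and $\cA_2$, counted with multiplicity. We have $\phi_S=\phi_{A\cup A'}=x^2$, $\phi_A=\phi_{A'}=x$ and $\Cov(I_A,I_{A'})=y$. By Lemma~\ref{lem:support} and \eqref{eq:two}, $\rho(\cA_3)=\sigma_{A|A'}=y/x^2$. The values of $\psi_A$, $\psi_{A'}$ and $\psi_S$ then give
\[
   \rho(\cA_1)=\rho(\cA_2)=-\log(x)-y/x^2 \qquad\text{and}\qquad \rho(\cA)=y/x^2 .
\]
So $r_{x,y}$ is embeddable if and only if $y\leqslant-x^2\log(x)$. Since the logarithm is not algebraic, (2) fails. Since $0<-x^2\log(x)<x-x^2$, so does (4). Finally, the non-embeddable vector $r_{x,\,x-x^2}$ equals $\bigl(xe_{\pmax}+(1-x)e_{\cA_3}\bigr)\bd\bigl(xe_{\pmax}+(1-x)e_{\cA}\bigr)$. Both factors are embeddable, by Proposition~\ref{prop:auto} for a stable set with two elements, so (3) fails as well.
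\end{proof}

\section{The general case}\label{sec:general}

We return to $L=\cP(S)$. For $n\geqslant4$, Theorem~\ref{thm:dichotomy} shows that some of the conditions cannot be made polynomial. In fact, this is true for every single one of them.

\subsection{Transcendence of the boundary}

For $\cA\ne\pmax$, let $W_{\cA}$ be the set of embeddable vectors with $\rho(\cA)=0$. It is part of the boundary of the embeddable set in $V_1$. When $|\cA|=2$, it lies in the hyperplane $r(\cA)=0$.

\begin{prop}\label{prop:trans}
Let $n\geqslant4$ and $|\cA|\geqslant3$. A polynomial that vanishes on a non-empty, relatively open subset of $W_{\cA}$ vanishes on all of $V_1$.
\end{prop}

\begin{proof}
Let $P$ be such a polynomial, $k=|\cA|$ and $H=\{\rho\in V_0:\rho(\cA)=0\}$. Since $\Log(W_{\cA})$ is a closed orthant of $H$, the analytic function $P\circ\Exp$ vanishes on an open subset of $H$, hence on $H$. We shall find a direction transversal to $\Exp(H)$ along which $P$ vanishes as well.

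There is a singleton-free $\cF\succcurlyeq\cA$ with two parts. Indeed, take $\{A,S\sm A\}$ if $\cA$ has a non-singleton part $A$, and $\{\{1,2\},S\sm\{1,2\}\}$ if $\cA=\pmin$. The coordinate $\sigma(\cF)$ occurs in \eqref{eq:invert} with a non-zero coefficient. So the coordinates $\psi_U$ with $\card(U)\geqslant2$ remain linearly independent on $H$. Consequently, the $\rho\in H$ for which their values are linearly independent over $\QQ$ are dense in $H$. We call such $\rho$ generic.

Next, we choose a base point. Let $T\subset V_0$ be the subspace where $\sigma(\cF)=0$ for all families with $|\cF|\geqslant2$. For $\rho\in T$ and such a family, $\kappa_t(\cF)$ vanishes to second order at $t=0$, by \eqref{eq:kappadot}. Differentiating \eqref{eq:conj} for $U=S$ along $r_t$ therefore gives
\begin{equation}\label{eq:diag}
   Q(\rho) \, = \, Z\,\mathrm{diag}\Bigl(-\sum_{B\in\cB}\psi_B\Bigr)_{\cB\in\cP(S)}\,Z^{-1}
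   \qquad \text{for } \rho\in T .
\end{equation}
Define $\rho_0\in T$ by $\psi_S=k$, by $\psi_{S\sm A}=k-1$ for all $A\in\cA$, and by $\psi_U=0$ otherwise. Then $\rho_0\in H$ by \eqref{eq:invert}. As $k\geqslant3$, any two of the sets $S\sm A$ intersect. So all diagonal entries in \eqref{eq:diag} but the first are $0$ or $1-k$, and $-k$ is a simple eigenvalue of $Q(\rho_0)$. Its left eigenvector is $v_0=e_{\pmax}Z^{-1}$, with entries $v_0(\cB)=\mu(\cB,\pmax)$. In particular, $v_0\notin H$. By \eqref{eq:invert}, $v_0$ is the element of $T$ with $\psi_S=-1$ and all other coordinates $0$. Hence \eqref{eq:diag} gives
\begin{equation}\label{eq:line}
   \Exp(\rho_0+sv_0) \, = \, \Exp(\rho_0)+\ee^{-k}(\ee^s-1)\,v_0 .
\end{equation}

For $\rho$ in a neighbourhood $O$ of $\rho_0$ in $H$, the eigenvalue $-\psi_S$ of $Q(\rho)$ remains simple and non-zero, with the first unit vector as right eigenvector. Its left eigenvector $v=v(\rho)$, normalised to have first entry $1$, lies in $V_0$ and is analytic in $\rho$. The spectral decomposition gives
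\[
   \Exp(t\rho) \, = \, \ee^{-t\psi_S}\,v+u(t).
\]
Here, the entries of $u(t)$ are linear combinations of functions $t^i\ee^{\alpha t}$, with $\alpha$ an integer combination of the $\psi_U$ with $U\ne S$. The same is then true of the coefficients $c_j(t)$ in $P(zv+u(t))=\sum_jc_j(t)z^j$. Since $t\rho\in H$, we have $\sum_jc_j(t)\,\ee^{-jt\psi_S}=0$ for all $t$. If $\rho$ is generic, different summands have no exponent in common, so all $c_j$ vanish. Taking $t=1$, we see that $P$ vanishes at
\[
   \Phi(\rho,z) \, \defeq \, \Exp(\rho)+z\,v(\rho)
\]
for all $z\in\RR$ and all generic $\rho\in O$, and then for all $\rho\in O$ by continuity.

By \eqref{eq:line}, the derivative of $\Phi\colon O\times\RR\to V_1$ at $(\rho_0,0)$ maps $(\eta,z)\in H\times\RR$ to $\mathrm{d}\!\Exp_{\rho_0}(\eta+z\,\ee^kv_0)$. It is bijective, because $v_0\notin H$ and $\Exp$ is a diffeomorphism. So $P$ vanishes on an open subset of $V_1$, hence on $V_1$.
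\end{proof}

\subsection{Singular matrices}

A singular matrix is never embeddable, but it may still have Markov roots of all orders. Call a probability vector $r$ \emph{infinitely divisible} if, for every $p\in\NN$, it is the $p$-th power under $\bd$ of a probability vector; compare \cite[Rem.~3.9]{BBS}. This property reduces to the non-singular case.

\begin{prop}\label{prop:singular}
A probability vector $r$ is infinitely divisible if and only if there is a $\cD\in\cP(S)$ such that the marginals $r^D$ with $D\in\cD$ are embeddable and $r$ is their product, meaning that $r(\cB)=\prod_{D\in\cD}r^D(\cB|_D)$ for all $\cB\preccurlyeq\cD$.
\end{prop}

\begin{proof}
If $r$ has this form, let $w$ be the product of the probability vectors $(r^D)_{1/p}$. Then $w=e_{\cD}M(w)$, so $w^p=e_{\cD}M(w^p)$ is the product of the $(w^D)^p=r^D$, by Fact~\ref{fact:monoid}.

Conversely, let $r=(w_p)^p$ for all $p$. Along a subsequence, $w_p\to w$ and $(w_p)^{p-1}\to w'$. Comparing diagonals gives $\phi_U(w_p)=\phi_U(r)^{1/p}$. So $\phi_U(w)$ is $1$ if $\phi_U(r)>0$, and $0$ otherwise. Under $w$, any two sites are thus separated with probability $0$ or $1$, whence $w=e_{\cD}$ for some $\cD$. Now, $r=e_{\cD}M(w')$ has product form by \eqref{eq:M}. For $D\in\cD$, we have $\phi_D(w)=1$, so $r^D$ and all $w_p^D$ are non-singular. By Facts~\ref{fact:log} and \ref{fact:monoid}, $p\log(M(w_p^D))=\log(M(r^D))$. Hence $\log(M(r^D))=\lim_{p\to\infty}p\,\bigl(M(w_p^D)-\one\bigr)$ is a Markov generator.
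\end{proof}

\subsection{The embedding theorem}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $r$ be a probability vector on the partitions of $n\geqslant2$ sites with $r(\pmax)>0$. Let $\Psi$ be computed from $r$ via \eqref{eq:Psi} and Proposition~$\ref{prop:sigma}$, and let $\theta$ be as in \eqref{eq:theta}. Then the following properties are equivalent.
\begin{enumerate}\itemsep=2pt
\item The matrix $M(r)$ is embeddable.
\item One has $(-1)^{|\cA|}\bigl(\Psi(\cA)-\sum_{A\in\cA}\Psi(\cA\sm A)\bigr)\geqslant0$ for all $\cA\in\cP(S)$ with $|\cA|\geqslant3$.
\item One has $r(\cA)\geqslant\theta(\cA)$ for all $\cA\in\cP(S)$ with $|\cA|\geqslant3$.
\end{enumerate}
In this case, $M(r)$ has exactly one Markov generator, namely $Q(\rho)$ with $\rho$ from \eqref{eq:invert}.

None of the $\bell_n-2^{n-1}$ conditions in $(2)$ follows from the others, and no analytic decision tree of depth less than $\bell_n-2^{n-1}$ decides embeddability, even for strictly positive $r$. For $n\geqslant4$, each of the conditions defines a piece of the boundary of the embeddable set that lies in no algebraic hypersurface of $V_1$.
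\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:unique} and \ref{lem:exp}, $Q(\Log(r))$ is the only possible generator, and (1) means that $\rho(\cA)\geqslant0$ for all $\cA\ne\pmax$. For $|\cA|=2$, this is automatic by \eqref{eq:theta}. The remaining inequalities are those in (2), by Lemma~\ref{lem:invert} and Proposition~\ref{prop:sigma}, and those in (3), by Proposition~\ref{prop:theta}. Their independence is Proposition~\ref{prop:auto} for $L=\cP(S)$. The bound on the depth follows from Theorem~\ref{thm:count} and \eqref{eq:g}, and the last claim is Proposition~\ref{prop:trans}.
\end{proof}

All of this concerns rates that are constant in time. For $n\geqslant4$, Theorem~\ref{thm:dichotomy} shows that time-dependent recombination rates reach a strictly larger set of matrices. Its description is a different problem, which we have not addressed here.

\end{document}
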